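\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,bookmarks=false]{hyperref}

\newtheorem*{ringtheorem}{Ring Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\rR}{\mathrm R}
\newcommand{\rP}{\mathrm P}
\newcommand{\rN}{\mathrm N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\tA}{\widetilde{\mathbf A}}
\newcommand{\tB}{\widetilde{\mathbf B}}
\newcommand{\tC}{\widetilde{\mathbf C}}
\newcommand{\tD}{\widetilde{\mathbf D}}
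\newcommand{\ot}{\otimes}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Cyc}{\operatorname{Cyc}}

\title[Cohomology rings of classical Artin groups]
{Cup products in the integral cohomology\\ of all classical Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the integral cohomology rings of the Artin groups of types
$A,C,D,\widetilde A,\widetilde B,\widetilde C,\widetilde D$ in every rank.
Each ring is the sum of the image of an explicit stable ring and an ideal
annihilated by all classes of degree at least two. Classes of degree one act on
this ideal by explicit formulas. We also find the exact stable ranges.
This strengthens Weinstein's additive computation, which covers all these types
except $\widetilde A$. In type $\widetilde A$ the torsion need not be
squarefree: for $k\geqslant2$, the cohomology of the group with $n$ standard
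generators has an element of order $p^k$ exactly when $2p^k$ divides $n$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper describes the integral cohomology ring of every Artin group of
classical spherical or affine type. Our starting point is the work of Weinstein
\cite{W}, who found the cohomology groups of six of the seven classical families
and proved that they stabilize and have squarefree torsion. That work leaves
aside the family $\widetilde A$ and the cup product. Even for the braid groups,
it poses the problem of extracting the cup product from the Fuchs complex
\cite[Remark~5.5]{W}. We solve this problem at the chain level and then carry the
solution over to all the families. The main new results concern the types
$\widetilde A$, $\widetilde B$ and $\widetilde D$.

\subsection*{Historical Background}
The cohomology of the braid groups was determined by Arnold \cite{Ar}, Fuchs
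\cite{F}, Cohen \cite{Co} and Vainshtein \cite{V}. Goryunov \cite{Go} treated the
types $C$ and $D$. For the exceptional spherical types, the groups were found by
Salvetti \cite{Sa} and the rings by Landi \cite{La}. We claim no novelty for the
rings of the spherical groups; what we need from these groups is a chain-level
diagonal that can be glued. The rings of even Artin groups are studied in
\cite{ELM}.

The stable cohomology of the types $A$, $C$, $D$ is that of $\Omega^2S^3$,
$\Omega^2S^3\times\Omega S^2$ and
$\Omega^2S^3\times\mathrm{fib}(2\colon S^3\to S^3)$, respectively; see Segal
\cite{Se}, Fuchs \cite{FQ}, and Bianchi, Callegaro, Caputi and Salvatore
\cite{BCCS}.

The earlier results known to us in the affine case are additive. Callegaro, Moroni
and Salvetti \cite{CMS,CMS2} computed the rational cohomology in types
$\widetilde A$ and $\widetilde B$. The Artin group of type $\widetilde A$ is a
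normal subgroup of a group of type $C$ with quotient $\Z$. Its homology over a
field is therefore contained in the calculations of Callegaro and Marin \cite{CM}
for the complex braid groups $B(2e,e,n)$. They found $p^2$-torsion in the homology
of the latter groups, and Callegaro and Salvetti \cite{CS} excluded such torsion
for odd $n$.

\subsection*{The Method}
The Salvetti complex of a braid group is built from permutohedra. Diagonals of
permutohedra were constructed by Saneblidze and Umble \cite{SU} and, by the
method of \cite{MTTV}, by Laplante-Anfossi \cite{LA}. See \cite{DLPS} for their
comparison, and \cite{PT} for cup products obtained from them in the setting of
diagonal arrangements. We show that such a diagonal solves a first-order
differential equation, and we solve the equation up to homotopy.

Type $\widetilde A$ is then reduced to a twisted Hochschild complex. This is a
form of the familiar description of configurations in an annulus by a cyclic bar
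construction; compare the bimodule description of type $C$ in \cite{Ho}. For the
other types we compute one diagonal for each end of the Coxeter graph, using the
concentric multiplication of configurations described in \cite{BCCS}.

\subsection*{Conventions and Notation}
We index the groups by the number $n$ of strands. Thus $\mathbf B(n)$ is the braid
group, of type $A_{n-1}$. The groups $\mathbf C(n),\mathbf D(n),\tA(n)$ have $n$
standard generators, and $\tB(n),\tC(n),\tD(n)$ have $n+1$. In \cite{W} the last
three carry the index $n+1$. We call $n$ \emph{admissible} if $n\geqslant2$ for
$\mathbf B,\mathbf C,\tC$, if $n\geqslant3$ for $\tA,\tB$, and if $n\geqslant4$ for
$\mathbf D,\tD$. Coefficients are integral unless indicated.

Let $\pi(i,j)$ be the sum of the signs of all $(i,j)$-shuffles. It is zero when
$ij$ is odd and equals
$\binom{\lfloor i/2\rfloor+\lfloor j/2\rfloor}{\lfloor i/2\rfloor}$ otherwise.
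As in \cite{W}, let $\mathrm E$ be the ring with basis $z^{(i)}$, $i\geqslant0$,
and product $z^{(i)}z^{(j)}=\pi(i,j)z^{(i+j)}$. The element $z^{(i)}$ has weight
$i$ and cohomological degree $i$. Put $\xi=z^{(1)}$, $\zeta^{[m]}=z^{(2m)}$ and
$\zeta=\zeta^{[1]}$. The $\zeta^{[m]}$ span a divided power algebra $\G$, and
$\mathrm E=\Lambda[\xi]\ot\G$. We also use the differential algebra
\[
\mathrm F=\G\ot\Lambda[\omega],\qquad \deg\omega=3,\qquad
d\zeta^{[m]}=2\omega\zeta^{[m-1]},\qquad d\omega=0 .
\]
Finally, $C_*(\G)$ is the normalized bar complex with the shuffle product, and
$H_*(\G)=\Tor^\G(\Z,\Z)$ is its homology. A bar of weight $w$ and length $j$ is
placed in cohomological degree $w-j$.

\subsection*{Cohomology Rings of the Classical Families}
For each family $\mathbf W$, let $\mathrm S_{\mathbf W}$ be the cohomology ring of
the commutative differential algebra $C_*(\G)\ot\mathrm K_{\mathbf W}$, where
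$\mathrm K_{\mathbf W}$ is taken from the following table.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|c|c|c|c|c|}\hline
$\mathbf W$&$\mathbf B$&$\mathbf C$&$\mathbf D$&$\tA$&$\tB$&$\tC$&$\tD$\\ \hline\hline
$\mathrm K_{\mathbf W}$&$\Z$&$\mathrm E$&$\mathrm F$&$\G$&
$\mathrm E\ot\mathrm F$&$\mathrm E\ot\mathrm E$&$\mathrm F\ot\mathrm F$\\ \hline
$n_{\mathbf W}(q)$&$2q-2$&$2q-2$&$2q-1$&$2q-1$&$2q-1$&$2q-2$&$2q-1$\\ \hline
\end{tabular}
\end{center}

\begin{ringtheorem}
For each of the seven families and each admissible $n$, there are a ring
homomorphism $\rho_n\colon\mathrm S_{\mathbf W}\to H^*(\mathbf W(n))$ and an ideal
$I_n\subset H^*(\mathbf W(n))$, both defined explicitly on cochains, with the
following properties.
\begin{itemize}
\item[(a)] $H^*(\mathbf W(n))=\operatorname{Im}\rho_n+I_n$.
\item[(b)] $I_n\cdot H^q(\mathbf W(n))=0$ for $q\geqslant2$. The product
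$I_n\cdot H^1(\mathbf W(n))$ vanishes for $\mathbf B$ and $\tA$. For the other
families it is given by \eqref{barC} and \eqref{barD}.
\item[(c)] Let $q\geqslant3$. Then $\rho_n$ is bijective in degree $q$ for
$n\geqslant n_{\mathbf W}(q)$, and is not bijective in degree $q$ for
$n=n_{\mathbf W}(q)-1$.
\end{itemize}
\end{ringtheorem}

Parts (a) and (b) determine every product. For example, if $\rho_n(s)+i$ and
$\rho_n(s')+i'$ have degrees at least two, where $i,i'\in I_n$, then their product
is $\rho_n(ss')$. The theorem combines Theorem~\ref{RingA}, Corollary~\ref{StabA}
and Theorem~\ref{RingW}.

For $\tA$ we also decompose all cohomology groups into cyclic summands
(Theorem~\ref{AddA}). The torsion is squarefree except in the top degree for even
$n=2m$, where
\begin{equation}\label{top}
H^{2m-1}(\tA(2m))\cong\Z^2\oplus\bigoplus_{p^v\parallel m}\;
\bigoplus_{i=0}^{v-1}\bigl(\Z/p^{v-i}\bigr)^{\oplus2(p-1)p^i}.
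\end{equation}
The exceptional affine types are not treated here.

\subsection*{Organization of the Paper}
Section~\ref{S1} recalls the Salvetti complex. Sections~\ref{S2} and~\ref{S3} deal
with the braid groups, and Sections~\ref{S4} and~\ref{S5} with the family $\tA$.
Sections~\ref{S6}--\ref{S9} treat the other families and do not depend on
Sections~\ref{S4} and~\ref{S5}.

\section{The Salvetti Complex and Its Diagonal}\label{S1}

Let $(W,S)$ be a Coxeter system. For $T\subset S$ with $W_T$ finite, let $\Pi_T$ be
the convex hull of the $W_T$-orbit of the point of the fundamental chamber at
distance $1$ from all its walls. The faces of $\Pi_T$ are the polytopes $w\Pi_U$,
where $U\subset T$ and $w$ is the shortest element of a coset in $W_T/W_U$. The
Salvetti complex $X(W)$ is obtained from $\bigsqcup\Pi_T$ by identifying each face
$w\Pi_U$ with $\Pi_U$ by means of $w$. We use three known facts.
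\begin{itemize}
\item The incidence number of the cells $T$ and $T\setminus\{s\}$ is, up to sign,
the value at $-1$ of the quotient of the Poincar\'e polynomials of $W_T$ and
$W_{T\setminus\{s\}}$ \cite{Sa,DS}.
\item If $W$ is finite, $X(W)$ is a deformation retract of the space of regular
orbits in the complexified reflection representation. Its top cell is dual to the
image of the real chamber \cite{Sa}.
\item If $W$ is finite or affine, $X(W)$ is a classifying space of the Artin group
\cite{De,PS}.
\end{itemize}

\begin{lemma}\label{carrier}
A family of cellular maps $\Pi_T\to\Pi_T\times\Pi_T$ that respects the
identifications of faces induces a cellular approximation of the diagonal of
$X(W)$. Such a family, given on the proper faces of $\Pi_T$, extends over $\Pi_T$.
\end{lemma}

\begin{proof}
The identifications are affine, so the linear homotopies to the true diagonals
descend to $X(W)$. The second claim follows from the contractibility of
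$\Pi_T\times\Pi_T$ and cellular approximation.
\end{proof}

From now on, complexes are graded homologically, $|u|$ is the degree of $u$, and
the Koszul sign rule is in force. We write $H^*(U)$ for the cohomology of
$\operatorname{Hom}(U,\Z)$. Most complexes have a second grading, the
\emph{weight}, which introduces no signs. The part of weight $n$ is $U_n$, and
$U\boxtimes V:=\bigoplus_nU_n\ot V_n$. A \emph{weighted algebra} is a differential
graded algebra $A$ with $A_0=\Z$ and with each $A_n$ free of finite rank.

\section{The Diagonal of the Fuchs Complex}\label{S2}

In type $A_{n-1}$ the polytope is the permutohedron $\Pi_n\subset\mathbb R^n$. Its
faces correspond to ordered partitions $\sigma=(\sigma_1|\cdots|\sigma_k)$ of
$\{1,\dots,n\}$. The normal cone $N(\sigma)$ consists of the vectors that are
constant on each block and weakly increase from block to block. In $X(A_{n-1})$,
the face $\sigma$ is identified with $\Pi_{n_1}\times\dots\times\Pi_{n_k}$, where
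$n_i=|\sigma_i|$, by numbering each block in increasing order. We orient the factor
belonging to a block $B=\{b_1<\dots<b_r\}$ by
\[
o_B=(\mathbf e_{b_r}-\mathbf e_{b_{r-1}})\wedge\dots\wedge
(\mathbf e_{b_2}-\mathbf e_{b_1}).
\]
The sum over $n$ of the cellular chain complexes is the free algebra
$\rR=\Z\langle e_1,e_2,\dots\rangle$, where $e_n$ has weight $n$ and degree $n-1$,
and
\begin{equation}\label{dR}
de_n=\sum_{i+j=n,\ i,j>0}(-1)^i\pi(i,j)\,e_ie_j .
\end{equation}
Indeed, the facet $(1,\dots,i\,|\,i+1,\dots,n)$ has sign $(-1)^{i(j-1)}$, and the
other facets of this shape differ from it by shuffles. Up to signs, the dual of
$\rR_n$ is the Fuchs complex.

Put $x=e_1$, and let $\delta$ be the derivation of degree $1$ with
$\delta e_n=e_{n+1}$. The identity $\pi(i,j)=\pi(i-1,j)+(-1)^i\pi(i,j-1)$ gives
\begin{equation}\label{ddelta}
(d\delta+\delta d)(w)=wx-xw .
\end{equation}

We recall a construction from \cite[\S1]{LA}. Let $\Pi$ be a polytope and $v$ a
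vector. Consider the pairs of faces $(F,G)$ with
$(N(F)+v)\cap N(G)\neq\emptyset$, and assume that $\dim(F+G)=\dim F+\dim G$ for all
of them. Then the polytopes $(F+G)/2$ subdivide $\Pi$. The inverses of the midpoint
maps $F\times G\to(F+G)/2$ form a cellular map $\Pi\to\Pi\times\Pi$. This map is
the section of the midpoint map that minimizes $\langle p-p',v\rangle$ on pairs
$(p,p')$, so the construction commutes with products and with restriction to faces.

Apply this to $\Pi_n$ with $v_i=2^i$. To a pair $(\sigma,\tau)$ attach the bipartite
graph whose vertices are the blocks of $\sigma$ and of $\tau$, and whose edge $i$
joins the two blocks containing $i$. Suppose that $\beta-\alpha=v$ with
$\alpha\in N(\sigma)$ and $\beta\in N(\tau)$. No signed sum of distinct powers of
$2$ vanishes, so the graph has no cycles. This is the required dimension condition.
The pairs of top dimension correspond to trees. The order of two blocks is decided
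by a signed sum of the $v_i$ along the path between them, and hence by the largest
label on that path. The rule thus depends only on the order of the labels, and the
maps $\Pi_n\to\Pi_n\times\Pi_n$ respect the identifications of faces.

By Lemma~\ref{carrier}, we obtain a morphism of weighted algebras
$\Delta_\rR\colon\rR\to\rR\boxtimes\rR$ that induces the cup product. We mark
elements and operators in the first tensor factor by one prime, and those in the
second by two. For example, $x'=x\ot1$ and $\delta''=1\ot\delta$.

\begin{proposition}\label{rec}
The elements $f_n=\Delta_\rR(e_n)$ satisfy $f_1=x'x''$ and
\[
f_{n+1}=x'\,\delta''f_n+(\delta'f_n)\,x''+
\sum_{i+j=n,\ i,j>0}\pi(i,j)\,\delta'f_i\cdot\delta''f_j .
\]
\end{proposition}

\begin{proof}
The chain $f_{n+1}$ is the sum of the top-dimensional pairs $(\sigma,\tau)$, each
oriented by the midpoint map. Remove the edge $n+1$ from the tree of such a pair.
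Let $I$ be the set of edges in the component containing the $\sigma$-block of $n+1$,
and $J$ the set of edges in the other component. Since $n+1$ is the largest label,
the blocks of the first component precede those of the second, both in $\sigma$ and
in $\tau$.

Thus $(\sigma,\tau)$ is the concatenation of two pairs. The first is a
top-dimensional pair on $I$ with $n+1$ added to one block of its first partition.
The second is such a pair on $J$ with $n+1$ added to one block of its second
partition. Every such concatenation occurs exactly once. For fixed $I$ and $J$, of
sizes $i$ and $j$, these are the terms of $\delta'f_i\cdot\delta''f_j$. If $I$ or
$J$ is empty, then $\{n+1\}$ is a block, and the corresponding factor is $x'$ or
$x''$.

Put $u_b=\mathbf e_{n+1}-\mathbf e_b$. By the sign rule, each of these terms
induces on $\Pi_{n+1}$ the orientation $(u_b\wedge o_I)\wedge(u_c\wedge o_J)$, where
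$b\in I$ and $c\in J$. Now $u_b\wedge o_I$ is the product of the $u_k$, $k\in I$, in
decreasing order, and $\Pi_{n+1}$ is oriented by $u_n\wedge\dots\wedge u_1$. The two
orientations therefore differ by the sign of the shuffle $(I,J)$. Summing over $I$
gives $\pi(i,j)$.
\end{proof}

\section{The Cohomology Ring of the Braid Groups}\label{S3}

\begin{definition}
Let $\rP=\Z\langle a_1,a_2,\dots\rangle$, where $a_m$ has weight $2m$ and degree
$2m-1$, and $da_m=\sum_{0<i<m}\binom mi a_ia_{m-i}$. Put $a=a_1$ and
$\cB=\Z[x]\ot\rP$. Define morphisms of weighted algebras $\kappa\colon\rR\to\cB$ and
$\Delta_\cB\colon\cB\to\cB\boxtimes\cB$ by
\begin{gather*}
\kappa(e_1)=x,\qquad\kappa(e_{2m})=a_m,\qquad\kappa(e_{2m+1})=0\qquad(m\geqslant1),\\
\Delta_\cB(x)=x\ot x,\qquad\Delta_\cB(a_m)=a_m\ot x^{2m}+x^{2m}\ot a_m .
\end{gather*}
\end{definition}

Setting $x=1$ makes $\rP$ a differential Hopf algebra with primitive generators.
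Its dual is $C_*(\G)$ with the shuffle product. The map $\kappa$ is dual to the
Eilenberg--Zilber map for $\mathrm E=\Lambda[\xi]\ot\G$, so it is a surjective
quasi-isomorphism. For $k\geqslant2$ the homology of $\rP_{2k}$ is finite and has
squarefree torsion \cite[\S4]{W}. Its lowest group is generated by $a^k$, and
$da_2=2a^2$. Hence
\begin{equation}\label{low}
H^q(\rP_{2k})=0\quad(q\leqslant k),\qquad H^{k+1}(\rP_{2k})=\Z/2
\qquad\text{for }k\geqslant2 .
\end{equation}

Two morphisms of weighted algebras $\varphi_0,\varphi_1\colon\rR\to A$ are
\emph{homotopic} if $\varphi_0-\varphi_1=dH+Hd$, where $H$ preserves weights and
\[
H(vw)=H(v)\varphi_1(w)+(-1)^{|v|}\varphi_0(v)H(w).
\]
Equivalently, they are the two ends of a morphism to the path algebra
$\Z\oplus(A_{>0}\ot C^*([0,1]))$.

\begin{theorem}\label{key}
The morphisms $(\kappa\ot\kappa)\Delta_\rR$ and $\Delta_\cB\kappa$ from $\rR$ to
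$\cB\boxtimes\cB$ are homotopic.
\end{theorem}

For the proof we use homogeneous formal series $\sum z^{(n)}w_n$ with coefficients
in $A\ot A$, where $A=\rR$ or $\cB$. The symbol $z^{(n)}$ has homological degree
$-n$ and biweight $(-n,-n)$. By \eqref{dR}, the assignment
$\varphi\mapsto g=\sum_{n\geqslant1}z^{(n)}\varphi(e_n)$ identifies the morphisms
$\rR\to A\boxtimes A$ with the series of degree $-1$ and biweight $(0,0)$ such that
$dg=g^2$. We call these series \emph{twisting elements}. Each of them defines a
differential
\[
d_gw=dw-gw+(-1)^{|w|}wg,
\]
which is a derivation.

Let $u=1+\sum_{n\geqslant1}z^{(n)}u_n$ have degree $0$ and biweight $(0,0)$. Then
$g^u=(ug+du)u^{-1}$ is again a twisting element. The morphisms defined by $g^u$ and
$g$ are homotopic, with $H(e_n)=(-1)^nu_n$.

Let $D$ be the odd derivation of $\mathrm E$ with $Dz^{(n+1)}=(-1)^nz^{(n)}$. For a
twisting element $g$ over $\rR\ot\rR$, put
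\[
\Phi'(g)=x'+\delta'g,\qquad\Phi''(g)=x''+\delta''g .
\]
By \eqref{ddelta}, these are $d_g$-cycles. Proposition~\ref{rec} says that
$f=\sum z^{(n)}f_n$ satisfies
\begin{equation}\label{ode}
Df=\Phi'(f)\,\Phi''(f).
\end{equation}
This equation is a recursion for the coefficients, so $f$ is the only twisting
element that satisfies it.

\begin{lemma}\label{unique}
If $g$ is a twisting element and $Dg-\Phi'(g)\Phi''(g)=d_gb$ for some $b$, then
$g^u=f$ for some $u$.
\end{lemma}

\begin{proof}
Let series act on series by left multiplication. Then $d-g^u=u(d-g)u^{-1}$. The
graded commutators of $d-g$ with $D$ and $\delta'$ are $-Dg$ and $r-\Phi'(g)$, where
$r$ is right multiplication by $x'$. Conjugating these identities by $u$, we get
\[
Dg^u=u(Dg)u^{-1}-d_{g^u}(Du\cdot u^{-1}),\qquad
\Phi'(g^u)=u\Phi'(g)u^{-1}-d_{g^u}(\delta'u\cdot u^{-1}),
\]
and similarly for $\Phi''$. Hence $g^u$ satisfies the hypothesis with $b$ replaced by
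\[
ubu^{-1}-Du\cdot u^{-1}+(\text{terms with a factor $\delta'u$ or $\delta''u$}).
\]
If $b$ begins with $z^{(n)}b_n$, take $u=1+(-1)^nz^{(n+1)}b_n$. The new $b$ then
involves only the $z^{(k)}$ with $k>n$. The composites of these transformations
converge coefficientwise, and the limit satisfies \eqref{ode}.
\end{proof}

Let $\partial=\partial/\partial x$, and let $\lambda$ be the derivation of $\cB$ of
degree $2$ with $\lambda x=0$ and $\lambda a_m=a_{m+1}$. Then $\partial$ commutes
with $d$, and Pascal's rule gives
\begin{equation}\label{dlambda}
(d\lambda-\lambda d)(w)=aw-(-1)^{|w|}wa .
\end{equation}
In the rest of this section a bar denotes the image under $\kappa$ or
$\kappa\ot\kappa$.

\begin{lemma}\label{transfer}
For every twisting element $g$ over $\rR\ot\rR$, the series $\overline{\Phi'(g)}$ is
$d_{\bar g}$-homologous to $x'+(a'+\lambda'\bar g)\,\partial'\bar g$. The same holds
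with double primes.
\end{lemma}

\begin{proof}
Define $h\colon\rR\to\cB$, of degree $2$, by $h(1)=h(e_n)=0$ and
\[
h(vw)=h(v)\bar w+\bar v\,h(w)+\lambda\bar v\cdot\partial\bar w .
\]
This rule respects associativity because $\lambda$ and $\partial$ are derivations.
We claim that
\begin{equation}\label{hid}
\overline{\delta w}=a\,\partial\bar w-dh(w)+h(dw).
\end{equation}
By \eqref{dlambda}, the right side is a derivation along $\kappa$, as is the left
side. On $e_1$ both sides give $a$. For $n>1$ the right side on $e_n$ is
$\sum(-1)^i\pi(i,j)\,\lambda\bar e_i\,\partial\bar e_j$. Only $j=1$ with $i$ even can
contribute, so the sum is $a_{m+1}$ for $n=2m+1$ and zero for even $n$. This proves
\eqref{hid}.

Apply \eqref{hid} to the first factor of $g$, with $h'=h\ot\kappa$. Since $dg=g^2$,
we obtain
$\overline{\delta'g}=(a'+\lambda'\bar g)\,\partial'\bar g-d_{\bar g}(h'g)$.
The second factor is treated in the same way.
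\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
The algebra $\rR$ is free and $\kappa\ot\kappa$ is a surjective quasi-isomorphism.
So $\Delta_\cB\kappa$ lifts, one generator at a time, to a morphism
$\rR\to\rR\boxtimes\rR$. Its twisting element $g$ has image
\[
\bar g=\xi x'x''+\sum_{m\geqslant1}\zeta^{[m]}(a_m\ot x^{2m}+x^{2m}\ot a_m).
\]
Put
\[
\Psi'=a'+\lambda'\bar g=\sum_{m\geqslant0}\zeta^{[m]}a_{m+1}\ot x^{2m},\qquad
\Psi''=a''+\lambda''\bar g=\sum_{m\geqslant0}\zeta^{[m]}x^{2m}\ot a_{m+1}.
\]
These series anticommute, and they are $d_{\bar g}$-cycles by \eqref{dlambda}.
Applying $\lambda'$ to $d_{\bar g}\Psi'=0$ gives
$d_{\bar g}(\lambda'\Psi')=2(\Psi')^2$. Likewise $2(\Psi'')^2$ is a boundary.

We have $\partial'\bar g=\xi x''+2\zeta x'\Psi''$ and
$\partial''\bar g=\xi x'+2\zeta x''\Psi'$. By Lemma~\ref{transfer}, the image of
$\Phi'(g)\Phi''(g)$ is homologous to
\[
(x'-\xi x''\Psi'+2\zeta x'\Psi'\Psi'')\,(x''-\xi x'\Psi''+2\zeta x''\Psi''\Psi').
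\]
Expand this product using $\xi^2=0$ and $\Psi'\Psi''+\Psi''\Psi'=0$. The terms
containing $2(\Psi')^2$ or $2(\Psi'')^2$ are boundaries. What remains is
\[
x'x''-\xi\bigl((x'')^2\Psi'+(x')^2\Psi''\bigr)=D\bar g .
\]
The map $\kappa\ot\kappa$ is a quasi-isomorphism for $d_g$ and $d_{\bar g}$, as one
sees from the complete filtration by the index of $z^{(n)}$. Therefore the cycle
$Dg-\Phi'(g)\Phi''(g)$ is a boundary, and Lemma~\ref{unique} finishes the proof.
\end{proof}

\begin{corollary}\label{braid}
The dual of $\kappa$ identifies the ring $H^*(\mathbf B(n))$ with the quotient of
the Pontryagin ring $H_*(\G)$ by the elements of weight greater than $n$.
\end{corollary}

\begin{remark}
Up to orientation conventions, this is the additive identification of
\cite[\S3]{W}. So the algebraic product used there is the cup product, as expected
in \cite[Remark~5.5]{W}.
\end{remark}

\section{The Cohomology Ring of the Groups $\tA(n)$}\label{S4}

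For a weighted algebra $A$, make $A[t^{\pm1}]$ a bimodule by
\[
u\cdot vt^i\cdot w=uvw\,t^{i+k}\qquad\text{for }u\in A_k .
\]
Here $t$ has degree and weight $0$. Let $\Cyc(A)$ be the normalized Hochschild
complex of $A$ with coefficients in this bimodule. The functor $\Cyc$ preserves
quasi-isomorphisms. Using the path algebra, we see that it takes homotopic morphisms
to chain homotopic maps. The substitution $t\mapsto t\ot t$, followed by the
Alexander--Whitney map, gives a natural map
$\Cyc(A\boxtimes A')\to\Cyc(A)\boxtimes\Cyc(A')$. So $\Delta_\rR$ and $\Delta_\cB$
induce diagonals on $\Cyc(\rR)$ and $\Cyc(\cB)$.

\begin{lemma}\label{cyc}
There is a ring isomorphism $H^*(\tA(n))\cong H^*(\Cyc(\cB)_n)$.
\end{lemma}

\begin{proof}
Index the vertices of the Coxeter graph by $\Z/n$. Each proper subset is a union of
oriented paths, so Section~\ref{S2} provides a diagonal on the Salvetti complex $X$.
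Map $\rR_nt^i$ to $C_*(X)$ by the parabolic inclusion $s_j\mapsto s_{j-i}$. This
respects diagonals and kills graded commutators.

A word of weight $n$ together with an exponent $i$ is the same as a nonempty
$n$-periodic subset of $\Z$, the set of omitted vertices, with a distinguished
element $-i$. Let $\theta$ be the signed operator that moves the last letter to the
front through the bimodule structure. It replaces the distinguished element by the
preceding one. Thus $\theta$ acts freely on the basis up to sign, and its orbits
correspond to the cells of $X$.

For the free graded algebra underlying $\rR$, the Hochschild homology in positive
weight consists of the cokernel and the kernel of $1-\theta$. These are $C_*(X)$ and
$0$. Hence the projection $\Cyc(\rR)_n\to C_*(X)$ is a quasi-isomorphism. It respects
diagonals, because the Alexander--Whitney map is the identity in simplicial degree
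$0$. Now apply Theorem~\ref{key}.
\end{proof}

Put $\mathrm S=\mathrm S_{\tA}=H_*(\G)\ot\G$, graded also by total weight. Let
$\G_{>r}$ be the ideal spanned by the $\zeta^{[i]}$ with $i>r$; define
$\G_{\geqslant r}$ similarly.

\begin{definition}\label{defU}
For $n>0$, let
\[
U_n=\bigoplus_{r\geqslant0}\Tor^\G(\Z,\G/\G_{>r})_n ,
\]
with $\Tor_j$ placed in cohomological degree $n-j$. Let
$\iota\colon\mathrm S_n\to U_n$ be the map induced on the summand
$H_*(\G)\ot\zeta^{[r]}$ by the inclusion $\Z\zeta^{[r]}\subset\G/\G_{>r}$.
\end{definition}

Only $r<n/2$ contributes to $U_n$, and $U_n=0$ for odd $n$.

\begin{theorem}\label{RingA}
There is a decomposition
\[
H^*(\tA(n))\cong\mathrm S_{<n}\oplus I_n,\qquad I_n=U_n\oplus U_n ,
\]
such that $I_n$ is annihilated by all classes of positive degree, and the following
map $\rho_n$ is a ring homomorphism. It is the identity on $\mathrm S_{<n}$, equals
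$(\iota,\iota)$ on $\mathrm S_n$, and is zero on $\mathrm S_{>n}$.
\end{theorem}

\begin{proof}
\emph{Step 1: the decomposition.}
Let $\overline{\Cyc}(\rP)=\Cyc(\rP)/(t-1)$ be the ordinary Hochschild complex, with
the diagonal induced by the coproduct of $\rP$. Setting $x=t=1$ gives a map
$\varrho\colon\Cyc(\cB)_n\to\overline{\Cyc}(\rP)$ that respects diagonals. Let
$\rho_n$ be the induced ring homomorphism.

The complex $\Cyc(\cB)_n$ splits according to the total degree $j$ in $x$. For $j=0$
we get $\Cyc(\rP)_n$; let $I_n$ be its cohomology. For $j>0$, the Eilenberg--Zilber
map gives an equivalence of the summand with
$\Cyc(\Z[x])_j\ot_{\Z[t^{\pm1}]}\Cyc(\rP)_{n-j}$. Since $\Z[x]$ is a free algebra,
$\Cyc(\Z[x])_j$ is equivalent to the two-term complex given by multiplication by
$t-1$ on $\Z[t^{\pm1}]$. It is therefore a free resolution of $\Z$, and $\varrho$
maps the summand quasi-isomorphically to $\overline{\Cyc}(\rP)_{n-j}$.

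\emph{Step 2: products with $I_n$.}
These products are computed by the composite
$\cB\to\cB\boxtimes\cB\to\rP\boxtimes\cB$, where the second map sets $x=0$ in the
first factor. This composite sends $x$ to $0$ and $a_m$ to $a_m\ot x^{2m}$, so it
lands in $\rP\boxtimes\Z[x]$. Since $\Cyc(\Z[x])_n$ has no cohomology in positive
degrees, $I_n\cdot H^{>0}=0$.

\emph{Step 3: the stable ring.}
Let $\gamma_m\in\G^\vee$ be dual to $\zeta^{[m]}$. As the cobar construction of
$\G^\vee$, the algebra $\rP$ has the standard bimodule resolution
$\rP\ot\G^\vee\ot\rP$, with
\[
d\gamma_m=\sum_{i=1}^m\binom mi(a_i\gamma_{m-i}-\gamma_{m-i}a_i).
\]
The $a_i$ are primitive, so $\gamma_m\mapsto\sum\binom mi\gamma_i\ot\gamma_{m-i}$ is
a map of resolutions over the coproduct of $\rP$. Such a map is unique up to
homotopy, and may replace the Alexander--Whitney map. Dualizing, we find that the
cohomology ring of $\overline{\Cyc}(\rP)$ is the Hochschild homology $HH_*(\G;\G)$
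with the shuffle product. The same resolution gives
\[
I_n=HH_*(\G;\G\ot M)_n,\qquad M=\operatorname{Hom}(\Z[t^{\pm1}],\Z),
\]
where one of the two actions of $\zeta^{[i]}$ is multiplied by $t^{2i}$. In weight
$n$, the map $\rho_n$ is induced by the inclusion of the constants $\Z\subset M$.

The algebra $\G\ot\G$ is the tensor product of the divided power algebras on
$\zeta'-\zeta''$ and on $\zeta''$. By change of rings,
$HH_*(\G;V)\cong\Tor^\G(\Z,V)$ for every bimodule $V$, where $\zeta^{[i]}$ acts as
$(\zeta'-\zeta'')^{[i]}$. This isomorphism is natural in $V$, and multiplicative for
$V=\G$. For $V=\G$ the action is trivial, and we obtain the ring $\mathrm S$.

\emph{Step 4: the group $I_n$.}
On $\G\ot M$ the element $\zeta^{[i]}$ now acts as $\zeta^{[i]}\ot(t^2-1)^i$. Regard
$M$ as the group of functions $\Z\to\Z$. Separating even and odd arguments, we write
$M=N\oplus N$, where $N$ is again this group and $t^2-1$ acts as the difference
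operator $\nabla$. The constants embed diagonally.

Let $N_0\subset N$ be spanned by the functions $b_k(s)=\binom sk$. Then
$\nabla b_k=b_{k-1}$, $\nabla b_0=0$, and $\nabla$ is bijective on $N/N_0$. The
substitution $\zeta^{[i]}\ot y\mapsto\zeta^{[i]}\ot\nabla^iy$ shows that
$\G\ot N/N_0$ is a module induced from $\Z$, so it has no $\Tor$ in positive weight.
We may therefore replace $N$ by $N_0$. For fixed $r$, the elements
$\zeta^{[i]}\ot b_{r-i}$ span a submodule isomorphic to $\G/\G_{>r}$, and
$\G\ot N_0$ is the direct sum of these submodules. The constants give the elements
$\zeta^{[r]}\ot b_0$. Thus $I_n=U_n\oplus U_n$, and $\rho_n=(\iota,\iota)$ in
weight $n$.
\end{proof}

\section{Computation of the Cohomology Groups of $\tA(n)$}\label{S5}

Fix a prime $p$ and localize all complexes of this section at $p$. Let
$\mathrm Q(k)$ be the part of weight $2k$ in $C_*(\G)$, graded by bar length. For
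$k\geqslant2$, put $G_j(k)=H_j(\mathrm Q(k))$. By \cite[\S4]{W}, these groups are
$\mathbb F_p$-vector spaces, and the Poincar\'e series of $H_*(\G;\mathbb F_p)$ is
\begin{equation}\label{series}
1+us+(1+s)\sum_{k\geqslant2,\;j}\dim G_j(k)\,u^ks^j
=\prod_{r\geqslant0}\frac{1+u^{p^r}s}{1-u^{p^{r+1}}s^2}.
\end{equation}
In particular, $\mathrm Q(k)$ is acyclic unless $k\equiv0$ or $1\pmod p$. Formula
\eqref{series} determines the groups $\mathrm S_{<n}$, so it remains to find
$U_{2m}$.

\begin{theorem}\label{AddA}
Let $m=p^vm_0$ with $p\nmid m_0$. The localization at $p$ of the part of $U_{2m}$ of
degree $2m-1-j$ is
\begin{align*}
&\Z_{(p)}\oplus\bigoplus_{i=0}^{v-1}(\Z/p^{v-i})^{\oplus(p-1)p^i}&&\text{if }j=0,\\
&\bigoplus_{i=0}^{v-1}\ \bigoplus_{0<l<m/p^{i+1}}G_j(pl+1)^{\oplus(p-1)p^i}
\ \oplus\bigoplus_{0<l<m_0/p}G_j(pl)^{\oplus p^v}&&\text{if }j>0 .
\end{align*}
\end{theorem}

\begin{proof}
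For $0\leqslant k\leqslant m$, let $\rN(m,k)$ be the part of weight $2m$ in the bar
complex of $\G$ with coefficients in $\G_{\geqslant m-k}$. The exact sequences
$0\to\G_{>r}\to\G\to\G/\G_{>r}\to0$ show that the group in question is
$\bigoplus_{k<m}H_j(\rN(m,k))$. We have $\rN(m,0)=\Z_{(p)}$ and
$\rN(m,k)/\rN(m,k-1)=\mathrm Q(k)$. Hence the inclusions
\begin{equation}\label{chain}
\rN(m,pl+1)\subset\rN(m,pl+2)\subset\dots\subset\rN(m,pl+p-1)
\end{equation}
are quasi-isomorphisms, as far as their terms are defined.

Let $\G'$ be the subalgebra spanned by the $\zeta^{[pi]}$. The numbers
$\binom{pi+c}{c}$ for $0\leqslant c<p$, and $(pi)!/(p!^i\,i!)$, are prime to $p$. So
$\G$ is a free $\G'$-module on $1,\zeta,\dots,\zeta^{[p-1]}$, and $\G'$ is isomorphic
to $\G$ with weights multiplied by $p$. The ideal $\G_{\geqslant pr}$ is induced from
$\G'\cap\G_{\geqslant pr}$. By change of rings, whenever $p\mid m-k$,
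\begin{equation}\label{frob}
\rN(m,k)\simeq\rN(m/p,k/p)\ \text{ if }p\mid m,\qquad
\rN(m,k)\simeq0\ \text{ if }p\nmid m .
\end{equation}

Put $\mathrm L(m)=\bigoplus_{0<k<m}\rN(m,k)$. Suppose first that $p\nmid m$. By
\eqref{frob}, each chain \eqref{chain} has an acyclic member. So $\rN(m,k)$ is
acyclic for $p\nmid k$, and $\rN(m,pl)\simeq\mathrm Q(pl)$. Thus
$\mathrm L(m)\simeq\bigoplus_{0<l<m/p}\mathrm Q(pl)$.

Now let $p\mid m$. The complex $\rN(m,1)$ is multiplication by $\pm m$ on
$\Z_{(p)}$, with homology $\Z/p^v$ in degree $0$. For $0<l<m/p$, consider
\[
0\longrightarrow\rN(m,pl)\longrightarrow\rN(m,pl+1)\longrightarrow
\mathrm Q(pl+1)\longrightarrow0 .
\]
The algebra $\G\ot\mathbb F_p$ has an additional grading, which assigns to
$\zeta^{[i]}$ the least nonnegative residue of $i$ modulo $p$. In this grading the
mod $p$ homology of the subcomplex lies in degree $0$, because it comes from $\G'$.
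The quotient lies in degrees at least $p-1$. So the connecting map is zero on mod
$p$ homology.

The complex $\mathrm Q(pl+1)$ is equivalent to a sum of complexes with basis $b,c$
and $dc=pb$. Let $\varphi$ be a chain map from such a complex to a free complex, zero
on mod $p$ homology. Then $\varphi(c)=dh_1+ph_0$ for some $h_0,h_1$, whence
$\varphi(b)=dh_0$, and $\varphi$ is null-homotopic. Our sequence therefore splits.
Together with \eqref{chain} and \eqref{frob}, this gives
\[
\mathrm L(m)\simeq\mathrm L(m/p)^{\oplus p}\oplus
\Bigl[\Z/p^v\oplus\bigoplus_{0<l<m/p}\mathrm Q(pl+1)\Bigr]^{\oplus(p-1)} .
\]
The theorem follows by induction on $v$.
\end{proof}

The group $\mathrm S_{<2m}$ has squarefree torsion and vanishes in degree $2m-1$.
We obtain \eqref{top} and the following statement.

\begin{corollary}
Let $k\geqslant2$. The group $H^q(\tA(n))$ has an element of order $p^k$ if and only
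if $q=n-1$ and $2p^k\mid n$.
\end{corollary}

\begin{corollary}\label{StabA}
Let $q\geqslant3$. The map $\rho_n$ is bijective in degree $q$ for $n\geqslant2q-1$,
and is not surjective in degree $q$ for $n=2q-2$.
\end{corollary}

\begin{proof}
By \eqref{low}, the part of $\mathrm S$ of degree $q$ has weights at most $2q-2$.
Also by \eqref{low}, $G_j(k)=0$ for $j\geqslant k$, and $G_{k-1}(k)\neq0$ for $p=2$.
For $m\geqslant2$, Theorem~\ref{AddA} now shows that $U_{2m}$ vanishes in degrees at
most $m$ and is nonzero in degree $m+1$. It remains to note that the image of
$\rho_{2m}$ meets $U_{2m}\oplus U_{2m}$ only within the diagonal.
\end{proof}

\begin{remark}
In the notation of the Stabilization Theorem of \cite{W}, the missing column of its
table is $\mathrm P_p(\tA,t)=1/(1-t^2)$ for all $p$, and $\mathrm R(\tA,t)=0$.
\end{remark}

\section{Small Complexes for the Remaining Families}\label{S6}

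Draw the Coxeter graph of one of the other six families horizontally. Each of its
two ends is plain, or of type $C$ (an edge labelled $4$), or of type $D$ (a fork). A
subset that generates a finite group is a union of commuting pieces. There is at most
one \emph{terminal piece} at each end that is not plain. It has type $C_r$,
$r\geqslant1$, and contains the last vertex, or type $D_r$, $r\geqslant2$, and
contains both prongs. The other pieces are paths, which we orient from left to right.

On the paths we use the diagonal of Section~\ref{S2}. On the terminal pieces we choose
diagonals by induction on $r$, using Lemma~\ref{carrier}. On unions of pieces we take
products.

Let $y_r$ be the cell of a terminal piece with $r$ vertices. It has weight and degree
$r$. The sum of the chain complexes of the $X(C_n)$ is the free left $\rR$-module
$\mathrm M_C$ on cycles $y_0=1,y_1,y_2,\dots$; see \cite[\S7]{W}.

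In type $D$, let $X(D_1)$ be a point, and let $X(D_0)$ consist of two points $1_+$ and
$1_-$. Multiplication by $1_\pm$ stands for the two inclusions $A_{n-1}\subset D_n$.
The sum $\mathrm M_D$ of the chain complexes is generated over $\rR$ by $1_\pm$ and
$y_2,y_3,\dots$, with the single relation $x1_+=x1_-$. By \cite[\S8]{W}, for suitable
orientations of the odd cells, $dy_{2m}=0$ and $dy_{2m+1}=2xy_{2m}$.

A left end gives the mirror right module, which we mark by $\mathrm{op}$. The
description of the cells above identifies the Salvetti chain complexes of
$\tB(n),\tC(n),\tD(n)$ with the parts of weight $n$ in
\[
\mathrm M_C^{\rm op}\ot_\rR\mathrm M_D,\qquad
\mathrm M_C^{\rm op}\ot_\rR\mathrm M_C,\qquad
\mathrm M_D^{\rm op}\ot_\rR\mathrm M_D .
\]
In each case the diagonal is the product of the diagonals of the two factors.

\begin{definition}\label{defW}
Let $\cC$ be the free left $\cB$-module on cycles $y_0,y_1,\dots$. Let $\cD$ be the
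free left $\cB$-module on $y_0=1_+$, $1_-$ and $y_1,y_2,\dots$, with
\[
dy_{2m}=0,\qquad dy_{2m+1}=x\varepsilon_m,\qquad\text{where}\quad
\varepsilon_0=1_+-1_-,\quad\varepsilon_m=2y_{2m}\ \ (m\geqslant1).
\]
For $\mathbf W=\mathbf B,\mathbf C,\mathbf D,\tB,\tC,\tD$, let $\cW$ be, respectively,
\[
\cB,\qquad\cC,\qquad\cD,\qquad\cC^{\rm op}\ot_\cB\cD,\qquad
\cC^{\rm op}\ot_\cB\cC,\qquad\cD^{\rm op}\ot_\cB\cD .
\]
\end{definition}

Let $\widehat{\mathrm M}_D$ be the free $\rR$-module with the same generators and
differential as $\cD$. Killing $y_1$ gives a surjection
$\widehat{\mathrm M}_D\to\mathrm M_D$. After tensoring with a right module $L$, its
kernel is $Ly_1\oplus Lx\varepsilon_0$. This kernel is acyclic in weight $n$ if $x$
acts injectively on $L_{n-1}$. That holds for all $n$ if $L$ is free, and for
$n\geqslant2$ if $L=\mathrm M_D^{\rm op}$. So we may replace $\mathrm M_D$ by
$\widehat{\mathrm M}_D$ at both ends. By freeness, the diagonal of $\mathrm M_D$ lifts
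to an $\rR$-linear diagonal of $\widehat{\mathrm M}_D$. Both end modules are now free,
so $\kappa$ induces a quasi-isomorphism onto $\cW$. Thus $\cW_n$ is chain equivalent to
the Salvetti complex of $\mathbf W(n)$.

Let $\mathcal M$ be $\cC$ or $\cD$, and let $\cB$ act on
$\mathcal M\boxtimes\mathcal M$ through $\Delta_\cB$. Apply $\kappa\ot\kappa$ to the
diagonals of the generators, and extend $\cB$-linearly. The result is a chain map
$\mathcal M\to\mathcal M\boxtimes\mathcal M$, because the differentials of the
generators involve only the element $x$ of $\cB$. We call a $\cB$-linear chain map
\emph{geometric} if it is $\cB$-linearly homotopic to this one.

\begin{lemma}\label{glue}
Choose geometric diagonals at the ends. For generators $l,r$ of the left and right end
modules and $w\in\cB$, put $\Delta(lwr)=\Delta(l)\Delta_\cB(w)\Delta(r)$. Then the map
$\Delta\colon\cW_n\to\cW_n\ot\cW_n$ corresponds, up to chain homotopy, to the diagonal
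of the Salvetti complex.
\end{lemma}

\begin{proof}
A $\cB$-linear homotopy at either end induces a homotopy on $\cW$. So we may use the
diagonals just constructed. Let $H$ be the homotopy of Theorem~\ref{key}. For degree
reasons $H(x)=0$, so $H$ is linear for left and right multiplication by $x$. Hence
$lwr\mapsto(-1)^{|l|}\Delta(l)H(w)\Delta(r)$, for $w\in\rR$, is the required homotopy.
\end{proof}

We give the formulas for right ends only. The proofs for left ends are the same, and
their formulas are obtained by replacing $x^ja^ky_r$, where $k\leqslant1$, by
$(-1)^{kr}y_ra^kx^j$. We often omit powers of $x$ from a diagonal. They are recovered
from the weights of the two tensor factors.

\section{The Diagonal for the Groups $\mathbf C(n)$}\label{S7}

The regular orbit space of type $C_n$ is the space $Y_n$ of $n$-point subsets of
$\mathbb C\setminus\{0\}$. Let $Y_n'$ be its double cover, defined by choosing a square
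root of the product of the points. If the point $0$ is also allowed, we obtain the
regular orbit space $V_n$ of type $D_n$. The space $V_0$ has two points and $V_1$ is
contractible. In $Y_n$ and in $V_n$, the image of the real chamber consists of the
configurations lying on the nonnegative real ray.

Placing one configuration concentrically outside another makes $Y=\bigsqcup Y_n$ and
$Y'=\bigsqcup Y_n'$ monoids up to homotopy, and $Y'$ acts on $\bigsqcup V_n$; see
\cite[\S3]{BCCS}. We write the outer factor on the left. Configurations in a small disc
give the action of the braid groups used in Section~\ref{S6}. In particular, $x$ is the
class of a point and $a$ is the class of a positive half twist. The map $\Delta_*$ on
homology respects all these products. We write cross products as tensor products.

\begin{lemma}\label{comm}
Let $b,b'\in\{x,a\}$. In $H_*(Y)$ or $H_*(Y')$, let $\mu$ be the class swept out by a
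small disc that carries $b'$ and travels around the origin along a closed loop. The
graded commutator of $\mu$ and $b$ vanishes unless $b=b'=x$. In that case each turn of
the loop contributes a full twist of the two points.
\end{lemma}

\begin{proof}
In $\mu b$ the travelling disc goes around both the origin and the disc carrying $b$.
In $b\mu$ it goes around the origin only. For each turn, the two loops differ by a
conjugate of a small loop around the fixed disc. So the commutator is a sum of classes
coming from $H_{k-1}(\mathbf B(k))$, where $k$ is the total number of points. For
$k\geqslant3$ this group is zero, since $de_k\neq0$.
\end{proof}

Let $y\in H_1(Y_1)$ be the class of one positive turn. In $H_*(Y)$ we have
\begin{equation}\label{relC}
yx=xy+2a,\qquad ya=-ay,\qquad xa=ax,\qquad2a^2=0 .
\end{equation}
The torus $y^r$ meets the real chamber once and transversally. So we may orient $y_r$
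to represent $y^r$.

\begin{proposition}\label{diagC}
A geometric diagonal of $\cC$ is given by
\[
\Delta(y_r)=(y\ot x+x\ot y)^r ,
\]
where the right side is expanded, by means of \eqref{relC}, in the monomials $x^jy^i$
and $x^jay^i$, and $y^i$ is read as $y_i$.
\end{proposition}

\begin{proof}
The generators of $\cC$ are cycles. A $\cB$-linear chain map on $\cC$ is therefore
determined up to homotopy by the classes of their images. Since
$\Delta_*y=y\ot x+x\ot y$, the formula represents $\Delta_*(y^r)$. Each letter $a$
arises with a factor $2$, so no term containing $a^2$ survives.
\end{proof}

\section{The Diagonal for the Groups $\mathbf D(n)$}\label{S8}

\begin{proposition}\label{diagD}
A geometric diagonal of $\cD$ is given by $\Delta(1_\pm)=1_\pm\ot1_\pm$, by
$\Delta(y_1)=y_1\ot1_++1_-\ot y_1$, and, for $m\geqslant1$, by
\begin{align}
\Delta(y_{2m})={}&\sum_{i=0}^m\binom mi y_{2i}\ot y_{2m-2i}\notag\\
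&+m(2m-1)\,(a\varepsilon_{m-1}\ot ay_0-ay_0\ot a\varepsilon_{m-1}),\label{even}\\
\Delta(y_{2m+1})={}&\sum_{i=1}^m\binom{m-1}{i-1}
(y_{2i+1}\ot y_{2m-2i}+y_{2m-2i}\ot y_{2i+1})\notag\\
&-2m(2m-1)\,(ay_{2m-1}\ot ay_0+ay_0\ot ay_{2m-1}).\label{odd}
\end{align}
\end{proposition}

\begin{proof}
Pascal's rule and $d(ay_{2m-1})=-xa\varepsilon_{m-1}$ show that these formulas define a
chain map. We check \eqref{even} in integral homology and \eqref{odd} in mod $2$
homology, and then show that this suffices.

\emph{Step 1: classes in $Y'$.}
Let $t\in H_0(Y_0')$ be the class that changes the sign of the square root. It is
central, $t^2=1$ and $tx=x$. Let $u\in H_1(Y_1')$ be the class of two turns, and let
$c\in H_1(Y_2')$ be the class of a full rotation about the origin. If $\sigma$ and $s$
are the generators of $\mathbf C(2)$, with $s$ the terminal one, then the full rotation
is $\sigma s\sigma s=\sigma\cdot s\sigma s^{-1}\cdot s^2$. Hence $c=(1+t)a+xu$.

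The commuting loops $a$ and $c$ span a torus, whose class we denote by $\tau$. It is
swept out by a disc that carries $a$ and makes one turn. We have
\[
\Delta_*\tau=Z+B,\qquad Z=\tau\ot x^2+x^2\ot\tau,\qquad B=a\ot c-c\ot a .
\]
By Lemma~\ref{comm}, $\tau$ commutes with $x$ and $a$, while $ua=-au$ and
$ux=xu+2(1+t)a$. Consequently
\begin{equation}\label{cx}
cx^j=x^jc+4j\,ax^j .
\end{equation}

The torus $\tau$ meets the configurations on the positive ray once and transversally.
So multiplication by $\tau$ preserves intersection numbers with the real chambers up to
sign. We may therefore orient $y_{2m}$ to represent $\tau^m1_+$, and
$y_{2m+1}=\tau^{m-1}y_3$ in mod $2$ homology. On $V_2\simeq S^1\times S^1$ the class $t$
exchanges the two circles. Hence $ty_{2m}=-y_{2m}$ for $m\geqslant1$. It follows that,
in homology, $\tau\varepsilon_m=\varepsilon_{m+1}$ and $x\varepsilon_m=0$ for all
$m\geqslant0$.

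\emph{Step 2: the even cells.}
We have $uy_{2k}=0$, since $H_{2k+1}(V_{2k+1})=0$. With \eqref{cx}, this gives
\begin{gather*}
cy_0=(1+t)ay_0,\qquad cx^{2m}y_0=(8m+2)\,ax^{2m}y_0\quad(m\geqslant1),\\
cx^jy_{2k}=0\quad(k\geqslant1,\ j\geqslant0).
\end{gather*}
Write the right side of \eqref{even} as $\beta_m+m(2m-1)\nu_m$, where
$\beta_m=Z^m(y_0\ot y_0)$ is the binomial sum. The relations above give
\[
Z\nu_m=\nu_{m+1}\quad(m\geqslant1),\qquad B\beta_m=(4m+1)\nu_{m+1}\quad(m\geqslant0).
\]
Moreover $B\nu_m=0$. For $m\geqslant2$, each term contains $a^2$ and a factor $2$. For
$m=1$, we have $ca1_\pm=(1+t)a^2y_0=a^2\varepsilon_0$, so that
$B\nu_1=-2\,a^2\varepsilon_0\ot a^2\varepsilon_0=0$. Since
$m(2m-1)+4m+1=(m+1)(2m+1)$, induction shows that \eqref{even} represents
$(Z+B)^m(y_0\ot y_0)=\Delta_*y_{2m}$.

\emph{Step 3: the odd cells modulo $2$.}
Under $\mathbf D(3)\cong\mathbf B(4)$, the class $y_3$ corresponds to $a_2$. It is
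primitive by Theorem~\ref{key}. For $r\geqslant2$ we have $ty_r=y_r$ modulo $2$. Also
$uy_r=0$ modulo $2$, because $u$ crosses the positive ray twice. By \eqref{cx}, $c$ now
kills all $x^jy_r$ with $r\geqslant2$ and all $x^jy_0$ with $j\geqslant1$. Hence
$\Delta_*y_{2m+1}=Z^{m-1}(y_3\ot y_0+y_0\ot y_3)$. This is the reduction of \eqref{odd}.

\emph{Step 4: the homotopy.}
Let $\varphi$ be the difference between the diagonal constructed in Section~\ref{S6}
and $\Delta$. Then $\varphi(1_\pm)=0$, and $\varphi(y_1)$ is a boundary since $V_1$ is
contractible. For $m\geqslant1$, Step~2 gives $\varphi(y_{2m})=dh$. By Step~3, the cycle
\[
k=\varphi(y_{2m+1})-2(x\ot x)h
\]
is zero in mod $2$ homology, so its class is divisible by $2$.

Multiplication by $x$ is an isomorphism $\cB_{2i}\to\cB_{2i+1}$. Thus $\cD_{2m+1}$ is
the direct sum of $x\cB_{2m}y_0$ and of cones of multiplication by $1$ or $2$ on
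complexes. On these cones, multiplication by $2$ is null-homotopic. Every class
divisible by $2$ in $H_*(\cD_{2m+1}\ot\cD_{2m+1})$ therefore has the form
$2(x\ot x)[h']$ with $h'$ a cycle. Replacing $h$ by $h+h'$, we get $k=dh''$. The
assignments $y_{2m}\mapsto h$ and $y_{2m+1}\mapsto h''$ complete a $\cB$-linear
null-homotopy of $\varphi$.
\end{proof}

\section{The Cohomology Rings of the Groups $\tB(n)$, $\tC(n)$ and $\tD(n)$}\label{S9}

In this section $\mathbf W$ is any classical family other than $\tA$.
Lemma~\ref{glue} and Propositions~\ref{diagC} and~\ref{diagD} give a closed formula for
the cup product.

\begin{theorem}\label{model}
For every admissible $n$ and every commutative ring $K$, the ring
$H^*(\mathbf W(n);K)$ is the cohomology of $\operatorname{Hom}(\cW_n,K)$, with the
product dual to $\Delta(lwr)=\Delta(l)\Delta_\cB(w)\Delta(r)$.
\end{theorem}

We now extract the structure of the integral ring. Multiplication by $x$ maps
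$\cW_{n-1}$ to $\cW_n$ and respects $\Delta$. Let $I_n$ be the kernel of the induced
\emph{stabilization map} $H^*(\cW_n)\to H^*(\cW_{n-1})$. This ideal consists of the
classes of the cocycles that vanish on $x\cW_{n-1}$.

The duals of $\mathrm E$ and $\mathrm F$ are the coalgebras underlying the Hopf algebras
$\Z[\eta]$ and $\Z[\tau]\ot\Lambda[\upsilon]$. Here $\eta,\tau,\upsilon$ are primitive,
of degrees $1,2,3$, and $d\upsilon=2\tau$. Put $c_r=2\lfloor r/2\rfloor$. Define
$\rP$-linear chain maps, with $x$ acting as $1$ on the targets, by
\begin{align*}
&\varrho\colon\cC\to\rP\ot\Z[\eta],&&y_r\mapsto\eta^r+c_r\,a\eta^{r-1};\\
&\varrho\colon\cD\to\rP\ot\Z[\tau]\ot\Lambda[\upsilon],&&
1_\pm\mapsto1,\quad y_1\mapsto0,\\
&&&y_{2m}\mapsto\tau^m,\quad y_{2m+1}\mapsto\upsilon\tau^{m-1}\quad(m\geqslant1).
\end{align*}
The maps at the two ends combine into a chain map $\varrho$ from $\cW_n$ to the dual of
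$C_*(\G)\ot\mathrm K_{\mathbf W}$. Let $\rho_n$ be the induced map in cohomology.

\begin{lemma}
The map $\rho_n\colon\mathrm S_{\mathbf W}\to H^*(\mathbf W(n))$ is a ring homomorphism.
\end{lemma}

\begin{proof}
It suffices to show that $(\varrho\ot\varrho)\Delta-\Delta\varrho$ is $\cB$-linearly
null-homotopic at each end.

For $\cC$, work modulo the boundary $2a^2$. Since $c_r+c_{r+1}=2r$, the relations
\eqref{relC} give
\[
\varrho(xw)=\varrho(w),\qquad\varrho(yw)=(\eta+2ka)\,\varrho(w)
\]
for every monomial $w$ in $x,a,y$ of weight $k$. The element $\eta+2ka$ is primitive.
By induction on $r$, the difference sends each $y_r$ to a boundary.

For $\cD$, the difference vanishes on $1_\pm,y_1,y_2,y_3$. For $m\geqslant2$ it sends
$y_{2m}$ to $dh_m$ and $y_{2m+1}$ to $2h_m$, where
\[
h_m=-m(2m-1)\,(a\upsilon\tau^{m-2}\ot a+a\ot a\upsilon\tau^{m-2}).
\]
So $y_{2m}\mapsto h_m$, $y_{2m+1}\mapsto0$ is a null-homotopy.
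\end{proof}

Products with $I_n$ are dual to the map
$\overline\Delta\colon(\cW/x\cW)_n\to(\cW/x\cW)_n\ot\cW_n$ obtained from $\Delta$ by
setting $x=0$ in the first factor. It is again the product of the contributions of the
middle and of the two ends. For $w\in\rP$ we have $\overline\Delta(w)=w\ot1$, with
powers of $x$ omitted. At an end of type $C$,
\begin{equation}\label{barC}
\overline\Delta(y_r)=y_r\ot1+(-1)^rc_r\;ay_{r-2}\ot(y_1+c_{r-1}a).
\end{equation}
This follows by induction: multiply on the right by $y\ot x+x\ot y$, and use that
$y^rx-xy^r$ is $0$ for even $r$ and $2ay^{r-1}$ for odd $r$. At an end of type $D$,
Proposition~\ref{diagD} gives $\overline\Delta(1_\pm)=1_\pm\ot1_\pm$ and
\begin{equation}\label{barD}
\begin{aligned}
\overline\Delta(y_1)&=y_1\ot y_0,\\
\overline\Delta(y_2)&=y_2\ot y_0+a\varepsilon_0\ot ay_0-ay_0\ot a\varepsilon_0,\\
\overline\Delta(y_r)&=y_r\ot y_0+(-1)^rc_r(c_r-1)\;ay_{r-2}\ot ay_0\qquad(r\geqslant3).
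\end{aligned}
\end{equation}
For a cocycle $\chi$, multiplication by its class on $I_n$ is induced by the transpose
of $(\mathrm{id}\ot\chi)\overline\Delta$. If $\chi$ has degree one, this operator is a
sum over the ends, read off from \eqref{barC} and \eqref{barD}.

\begin{theorem}\label{RingW}
The map $\rho_n$ and the ideal $I_n$ have the properties \textup{(a)}, \textup{(b)} and
\textup{(c)} of the Ring Theorem.
\end{theorem}

\begin{proof}
(a) For $\alpha=1,2$, let $K(\alpha)$ be the cone of multiplication by $\alpha x$ on
$\Z[x]$. As complexes of $\Z[x]$-modules, $\cC$ and $\cD$ are tensor products of $\rP$
with sums of shifted copies of $\Z[x]$, $K(1)$ and $K(2)$. The complex
$K(\alpha)\ot_{\Z[x]}K(\beta)$ is a sum of two shifted copies of
$K(\gcd(\alpha,\beta))$. Therefore $\cW$ is a direct sum of \emph{blocks}
$\rP_{2k}\ot J$, where $J$ is $\Z[x]$, $K(1)$ or $K(2)$, shifted by the same number
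$r\geqslant0$ in degree and in weight.

Call $w=2k+r$ the initial weight of the block. The block vanishes in weights below $w$.
In weight $w$ it contains no nonzero multiple of $x$. In each weight $n>w$ it maps
isomorphically onto its quotient by $x-1$. If $J=\Z[x]$, this also holds for $n=w$.

The map $\varrho$ induces a quasi-isomorphism on $\cW/(x-1)\cW$. Indeed, it is
unitriangular at an end of type $C$, and kills a contractible summand at an end of type
$D$. So the image of $\rho_n$ contains the cohomology of all blocks with $w<n$. The
cohomology of the blocks with $w=n$ lies in $I_n$. This proves (a).

(b) In \eqref{barC} and \eqref{barD} the second factor has degree at most one. When it
has degree one, the first factor contains the letter $a$ on the side facing the middle.
For $\mathbf B$ no such terms occur, so $I_n\cdot H^{>0}=0$. For a cocycle $\chi$ of
degree at least two, $(\mathrm{id}\ot\chi)\overline\Delta$ vanishes unless $\chi$ has
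degree two and neither end is plain.

If both ends have type $D$, then $\chi$ is evaluated on combinations of the cycles
$1_\pm a^2x^j1_\pm$. These are torsion classes, so the values are zero.

Otherwise one end has type $C$, and its coefficient $c_r$ is even. The complex
$\cW/x\cW$ is a sum of shifted copies of $\rP$. Each component of our operator is an
integer multiple of the map $w\mapsto(-1)^{|w|}\,2awa$. By \eqref{dlambda}, this map is
homotopic to left multiplication by $2a^2=da_2$, and so it is null-homotopic. This
proves (b).

(c) Suppose that a block has cohomology in degree $q\geqslant3$ in some weight. If
$k\geqslant2$, then $k+r\leqslant q-1$ by \eqref{low}. If $k\leqslant1$, then
$k+r\leqslant q$. In both cases $w\leqslant2q-2$. So $\rho_n$ is bijective in degree $q$
for $n\geqslant2q-1$. For $\mathbf B,\mathbf C,\tC$ all blocks have $J=\Z[x]$, and
$n=2q-2$ is also allowed.

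By \eqref{low}, the block $\rP_{2q-2}\ot\Z[x]$ gives a nonzero kernel in degree $q$ for
$n=2q-3$. If there is an end of type $D$, the block $\rP_{2q-2}\ot K(1)$ gives a nonzero
cokernel in degree $q$ for $n=2q-2$.
\end{proof}

\begin{remark}
Both restrictions in (b), on the degree and on the coefficients, are necessary. For even
$n\geqslant4$, formula \eqref{even} shows that the products of $H^1(\mathbf D(n))$ and
$H^{n-1}(\mathbf D(n))$ generate the subgroup of index $n(n-1)$ in
$H^n(\mathbf D(n))\cong\Z$. The relevant class of degree $n-1$ is dual to $ay_{n-2}$ and
lies in $I_n$. In $H^*(\tD(4);\mathbb F_2)$, the classes dual to $1_+a^21_+$ and
$1_-a^21_-$ have degree two and are killed by stabilization, yet their product is
nonzero on the cycle $y_2y_2$.
\end{remark}

\end{document}
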